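\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\dv}{div}

\title{On the X-ray transform for thermostats in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

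\begin{document}

\maketitle

\begin{abstract}
We study thermostats, with both a magnetic and an external field, on closed manifolds of any dimension. When the thermostat curvature is negative we prove that a coboundary of degree $m$ in the velocities has a primitive of degree $m-1$. For transitive Anosov thermostats of negative curvature, the X-ray transform is therefore s-injective in every degree. For magnetic flows, nonpositive curvature is enough. We also construct, in each dimension $n\geq 3$, an Anosov Gaussian thermostat whose weak bundles are not transversal to the vertical fibration.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq 2$, with unit sphere bundle $SM$. All functions and tensors are smooth. Given a vector field $\e$ and a skew-symmetric endomorphism $\Omega$ of $TM$, the \emph{thermostat} is the flow $\phi_t$ on $SM$ defined by
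\begin{equation}\label{newton}
\frac{D\dot\gamma}{dt}=\lambda(\gamma,\dot\gamma),\qquad
\lambda(x,v)=\Omega v+\e-\ip{\e}{v}v .
\end{equation}
We write $F$ for its generator. The flow is \emph{magnetic} if $\e=0$ and \emph{Gaussian} if $\Omega=0$. The 2-form associated with $\Omega$ need not be closed.

The \emph{X-ray transform} $I$ assigns to a function on $SM$ its integrals over the closed orbits. It annihilates the \emph{coboundaries} $Fu$. For a transitive Anosov flow, the smooth Liv\v sic theorem \cite{LMM} says that it annihilates nothing else.

A function has \emph{degree at most $m$} if on each sphere it is a polynomial of degree at most $m$ in $v$. The operator $F$ raises degrees by at most one. We say that $I$ is \emph{s-injective in degree $m$} if every $f\in\ker I$ of degree at most $m$ equals $Fu$ for some $u$ of degree at most $m-1$. For $m=0$ this means $f=0$. The case $m=1$ governs entropy production, and the case $m=2$ is the linearisation of rigidity problems for metrics and magnetic fields.

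For geodesic flows in negative curvature, s-injectivity in every degree is due to V.~Guillemin and D.~Kazhdan \cite{GK} on surfaces, and to C.~Croke and V.~Sharafutdinov \cite{CS} in general. For a thermostat, the quantity which replaces the sectional curvature $K$ in the Jacobi equation is the \emph{thermostat curvature}
\begin{equation}\label{curv}
\begin{split}
\KK(v,w)={}&K(v,w)-\ip{\nabla_v\e}{v}-\ip{\nabla_w\e}{w}-\ip{(\nabla_w\Omega)v}{w}\\
&+\ip{\lambda}{w}^2-\ip{\e}{\lambda}+\tfrac14|\Omega^\perp w|^2 .
\end{split}
\end{equation}
Here $v,w$ are orthonormal, $\lambda=\lambda(x,v)$, and $\Omega^\perp w$ is the component of $\Omega w$ orthogonal to $v$. If $\Omega=0$, then $\KK$ is the sectional curvature of a Weyl connection, as in the work of M.~Wojtkowski \cite{W2}. If $\e=0$, it is the magnetic sectional curvature \cite{W1,As}.

\medskip
\noindent{\bf Question.} Does the theorem of Croke and Sharafutdinov hold for thermostats with $\KK<0$?
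\medskip

Most earlier work concerns surfaces. D.~Jane and G.~P.~Paternain \cite{JP} proved that in degree two s-injectivity holds up to a finite dimensional space for every Anosov thermostat on a surface, and exactly for Gaussian thermostats with $\KK<0$. Y.~Assylbekov and H.~Zhou \cite{AZ} extended the latter result to all degrees. No curvature assumption is needed for Anosov geodesic flows of surfaces \cite{PSU1,G}, nor, in degree two, for Anosov magnetic flows of surfaces \cite{Ai}.

In higher dimensions, N.~Dairbekov and Paternain \cite{DP3} treated degree one for Anosov magnetic flows with closed magnetic form. S.~Mu\~noz-Thon and S.~Richardson \cite{MR} obtained degree two under an additional curvature bound. The closest result to ours is due to L.-B.~Beaufort \cite{Be}, who proved s-injectivity in degree $m\geq1$ for magnetic flows satisfying
\[
\KK(v,w)+\left(\frac{m(m-1)}{2m+n-2}+\frac{(n-2)(m-1)}{m}\right)\ip{\Omega v}{w}^2<0 .
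\]
For a given $\Omega\neq0$ this covers finitely many degrees. Beaufort points out that the missing step is to show that $u$ has finite degree whenever $Fu$ does. We prove this for general thermostats, and answer the Question.

\begin{thmA}
Suppose that $\KK<0$.
\begin{enumerate}
\item[(i)] Let $\A$ be a matrix valued function on $SM$ of degree at most one. If $u:SM\to\CC^r$ and $Fu+\A u$ has finite degree, then $u$ has finite degree.
\item[(ii)] Every coboundary of degree at most $m$ equals $Fu$ for some $u$ of degree at most $m-1$.
\end{enumerate}
In particular, if the flow is Anosov and transitive, then $I$ is s-injective in every degree.
\end{thmA}

Every vector bundle is a summand of a trivial one, so (i) covers arbitrary connections and Higgs fields, unitary or not. The case $m=1$ of (ii) has the following consequence.

\begin{corollary}
A thermostat with $\KK<0$ preserves a smooth volume form if and only if $\e$ is a gradient.
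\end{corollary}

For a transitive Anosov thermostat, preserving a smooth volume is equivalent to having zero entropy production. In this form the Corollary was proved in \cite{DP2} for Gaussian thermostats with $\KK+\frac14|\e_\Pi|^2<0$, where $\e_\Pi$ is the projection of $\e$ to the plane $\Pi$ spanned by $v,w$.

Without an external field the curvature is allowed to vanish.

\begin{thmB}
For a magnetic flow with $\KK\leq0$, every coboundary of degree at most $m$ equals $Fu$ for some $u$ of degree at most $m-1$. In particular, if the flow is Anosov, then $I$ is s-injective in every degree.
\end{thmB}

The case $n=m=2$ is the second question raised in \cite{JP}, and is covered by \cite{Ai}. Theorem B answers that question in all dimensions and degrees. Its first assertion becomes false if the bound $0$ is replaced by any positive number (Remark \ref{sharp}). In degree two, s-injectivity is the linear input to the stability estimates of \cite{MR} and to the local rigidity theorem for the marked action spectrum in \cite{BMR}.

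Our proofs follow the plan of \cite{GPSU,PS} for geodesic flows: localise the Pestov identity in frequency, sum with weights to get finite degree, and exclude conformal Killing tensors. A magnetic field obstructs the first step. It couples neighbouring frequencies by terms as large as the curvature term. The new idea is to multiply the Fourier modes by \emph{correlated random signs}. For suitable correlations and weights, the magnetic error terms cancel exactly on average.

One would like to replace the curvature hypothesis by the Anosov property, as is done on surfaces by means of the Riccati equation. This requires the weak stable and unstable bundles to be transversal to the fibres of $SM\to M$. Transversality holds for geodesic flows \cite{Kl}, for magnetic flows with closed magnetic form \cite{PP}, and for thermostats on surfaces \cite{DP1}. Whether it holds for thermostats with $n\geq3$ is left open in \cite{JP}, where it is identified as the main obstacle in higher dimensions. The answer is negative.

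\begin{thmC}
For every $n\geq3$ there is a transitive Anosov Gaussian thermostat on a closed hyperbolic $n$-manifold for which neither weak bundle is everywhere transversal to the vertical fibration.
\end{thmC}

We do not settle the following, which appears to be open even for geodesic flows.

\medskip
\noindent{\bf Question.} Is $I$ s-injective in every degree for all transitive Anosov thermostats with $n\geq 3$?

\section{A Pestov identity in any dimension}\label{SECpestov}

Functions are real valued in this section and the next. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm with respect to the Liouville measure.

Let $\N\to SM$ be the bundle with fibre $v^\perp$ at $(x,v)$, and let a superscript $\perp$ denote projection to it. Let $X$ be the geodesic vector field. For a function $u$, let $Vu$ and $Hu$ be its vertical and horizontal gradients, both regarded as sections of $\N$ \cite{PSU2}. Put
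\[
\theta(x,v)=\ip{\e}{v},\qquad \nu=n-2 .
\]
Then $V\theta=\e^\perp$, and
\[
F=X+F_0+Y,\qquad F_0u=\ip{\Omega v}{Vu},\quad Yu=\ip{\e^\perp}{Vu}.
\]
The divergence of $F$ is $-(n-1)\theta$.

For sections of $\N$, let $D_0$ be the Levi-Civita derivative along the orbits followed by projection to $\N$, and set $D=D_0-\frac12\Omega^\perp$. This derivative is compatible with the metric, so $D^*=-D+(n-1)\theta$. Equivalently,
\begin{equation}\label{adjoint}
\left(D-\tfrac n2\theta\right)^*=-\left(D-\tfrac\nu2\theta\right).
\end{equation}
We shall work with the modified operators
\[
\tF u=Fu-\tfrac\nu2\theta u,\qquad
\tH u=Hu-\left(\tfrac12\Omega^\perp+\theta\right)Vu-\tfrac\nu2u\,\e^\perp .
\]
On a surface, $\tH$ is the field $H-\theta V$ which appears in \cite[Section 5]{JP}.

Every function has an expansion $u=\sum_{k\geq0}u_k$ in spherical harmonics, with $V^*Vu_k=k(k+\nu)u_k$. All derivatives of $u_k$ decay faster than any power of $k$. The operator $F_0$ is an infinitesimal rotation of each fibre, so it preserves harmonics of degree $k$. The operators $X$, $Y$ and multiplication by $\theta$ send them to degrees $k\pm1$, and we mark the two components by subscripts $\pm$. Thus
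\[
F=F_++F_0+F_-,\qquad \tF=\tF_++F_0+\tF_- .
\]

\begin{lemma}\label{structure}
There are an endomorphism $\R$ of $\N$, with $\ip{\R w}{w}=\KK(v,w)$ for unit $w$, and a section $\Xi$ of $\N$, which vanishes if $\e=0$, such that for all functions $u,f$
\begin{align}
V\tF u&=\left(D-\tfrac\nu2\theta\right)Vu+\tH u,\label{s1}\\
\tH\tF u&=\left(D-\tfrac n2\theta\right)\tH u+(\tF u)\lambda-\R^{T}Vu+u\,\Xi,\label{s2}\\
(\tH f,Vu)&=(Vf,\tH u)+\big(f,\ip{\lambda}{Vu}-(n-1)\tF u\big),\label{s3}\\
V^*\tH u_k&=(k+n-1)\tF_+u_k+\tfrac\nu2F_0u_k-(k-1)\tF_-u_k.\label{s4}
\end{align}
\end{lemma}

The proof is a computation, which we postpone to the Appendix.

\begin{lemma}[Pestov identity]
For every function $u$,
\begin{equation}\label{pestov}
2(V\tF u,\tH u)-\|\tH u\|^2-(n-1)\|\tF u\|^2=-(\R Vu,Vu)+(u\,\Xi,Vu).
\end{equation}
\end{lemma}

\begin{proof}
Pair (\ref{s2}) with $Vu$. By (\ref{adjoint}) and (\ref{s1}),
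\[
(\tH\tF u,Vu)=-(\tH u,V\tF u-\tH u)+(\tF u,\ip{\lambda}{Vu})-(\R Vu,Vu)+(u\,\Xi,Vu).
\]
Now rewrite the left hand side using (\ref{s3}) with $f=\tF u$.
\end{proof}

\begin{remark}
Other Pestov identities in higher dimensions are given in \cite{DP2} for thermostats and in \cite{Be} for magnetic flows. The purpose of the terms with coefficient $\nu/2$ is to make the error $(u\,\Xi,Vu)=\frac12(V^*\Xi,u^2)$ of order zero in $u$.
\end{remark}

Next we express (\ref{pestov}) in Fourier modes. Throughout, $l$ is tied to the index $k$ by
\[
l=k+\nu,\qquad\text{and we put}\qquad \sigma_k=\frac{k+l}{l}\in[1,2]\quad(k\geq1).
\]
Given $u$, set
\[
a_k=\tF_+u_{k-1},\qquad b_k=\tF_-u_{k+1},\qquad c_k=F_0u_k ,
\]
so that $(\tF u)_k=a_k+b_k+c_k$ and $a_0=c_0=0$.

\begin{proposition}\label{beurling}
Suppose $\KK\leq-\kappa$ with $\kappa\geq0$, and let $C_0=\frac12\sup|V^*\Xi|$. Then for every $u$,
\begin{equation}\label{basic}
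\begin{split}
&\kappa\|Vu\|^2-C_0\|u\|^2+(n-1)\|b_0\|^2\\
&\qquad+\sum_{k\geq1}\sigma_k\Big[(l+1)\|b_k+\tfrac12c_k\|^2-(l-1)\|a_k+\tfrac12c_k\|^2\Big]\leq0 .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The right hand side of (\ref{pestov}) is at least $\kappa\|Vu\|^2-C_0\|u\|^2$. To bound the left hand side from above, let $h=V^*\tH u$. Then $h_0=0$, and for $k\geq1$ equation (\ref{s4}) gives
\[
h_k=la_k+\tfrac\nu2c_k-kb_k=la'-kb',\qquad a'=a_k+\tfrac12c_k,\quad b'=b_k+\tfrac12c_k .
\]
The sections $Vh_k$ are mutually orthogonal, with $\|Vh_k\|^2=kl\|h_k\|^2$ and $(\tH u,Vh_k)=\|h_k\|^2$. Bessel's inequality yields $\|\tH u\|^2\geq\sum_{k\geq1}\|h_k\|^2/(kl)$. Also $(V\tF u,\tH u)=(\tF u,h)$ and $n-1=l-k+1$.

Hence the left hand side of (\ref{pestov}) is at most $-(n-1)\|b_0\|^2$ plus the sum over $k\geq1$ of
\begin{align*}
&2(a'+b',la'-kb')-\frac{\|la'-kb'\|^2}{kl}-(l-k+1)\|a'+b'\|^2\\
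&\qquad=(k+l)\left[\Big(1-\frac1k\Big)\|a'\|^2-\Big(1+\frac1l\Big)\|b'\|^2\right].
\end{align*}
Since $1-1/k\leq1-1/l$, the Proposition follows.
\end{proof}

For geodesic flows $c_k=0$, and (\ref{basic}) is a form of the bound on the Beurling transform in \cite{PSU2}.

\section{Random signs and a weighted estimate}\label{SECsigns}

When $c_k=0$, one applies (\ref{basic}) to each mode separately and adds the results with increasing weights \cite{PS}. With a magnetic field this separates $a_k$ and $b_k$ from $c_k$, which has size $k\|u_k\|$, and the resulting error cannot be absorbed. We shall separate the modes only partially.

Fix an integer $\tau\geq n$ and put $\mu=\tau-1$. For $l\geq\tau$ define
\[
\alpha_k=\prod_{j=1}^{\mu}(l^2-j^2),\qquad r_k=\left(1-\frac{\tau\mu}{l(l+1)}\right)^{1/2}\in(0,1),
\]
and for $l<\tau$ set $\alpha_k=r_k=0$. In particular $\alpha_0=\alpha_1=0$. For $l\geq\tau$ we have
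\begin{equation}\label{ratio}
\frac{\alpha_{k+1}}{\alpha_k}=\frac{l(l+\tau)}{(l-\mu)(l+1)},\qquad r_k^2=\frac{(l-\mu)(l+\tau)}{l(l+1)},
\end{equation}
and
\begin{equation}\label{conserve}
(l+1)(1-r_k^2)=\frac{\tau\mu}{l}=(l-1)(1-r_{k-1}^2).
\end{equation}
The last equality includes the case $l=\tau$, where $r_{k-1}=0$.

Let $\beta_k=r_k\sqrt{\alpha_k\alpha_{k+1}}$. For all $k\geq1$,
\begin{equation}\label{beta}
\beta_k=\frac{l-\mu}{l}\,\alpha_{k+1},\qquad \beta_{k-1}=\frac{l+\mu}{l}\,\alpha_{k-1}.
\end{equation}
Each of these either follows from (\ref{ratio}) or reads $0=0$. Finally, set
\[
A_k=a_k+\frac{l+\mu}{2l}\,c_k,\qquad B_k=b_k+\frac{l-\mu}{2l}\,c_k,
\]
so that $A_k+B_k=(\tF u)_k$.

\begin{proposition}\label{key}
Under the hypotheses of Proposition \ref{beurling}, every $u$ satisfies
\begin{equation}\label{weighted}
\begin{split}
&\sum_k\alpha_k(\kappa kl-C_0)\|u_k\|^2\\
&\qquad+\sum_{k\geq1}\sigma_k\Big[(l+1)\alpha_{k+1}\|B_k\|^2-(l-1)\alpha_{k-1}\|A_k\|^2\Big]\leq0 .
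\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Choose random signs $\varepsilon_k=\pm1$ such that $\varepsilon_0=1$ and the products $\varepsilon_k\varepsilon_{k+1}$ are independent with means $r_k$. Since $\alpha_k$ grows polynomially, the series
\[
u^\varepsilon=\sum_k\varepsilon_k\sqrt{\alpha_k}\,u_k
\]
converges in $C^\infty(SM)$, uniformly in the signs. We may therefore apply (\ref{basic}) to $u^\varepsilon$ and take expectations term by term.

The first line of (\ref{basic}) becomes the first sum in (\ref{weighted}). For the second line, let $a_k^\varepsilon,b_k^\varepsilon,c_k^\varepsilon$ be the quantities attached to $u^\varepsilon$. Completing squares with the help of (\ref{beta}), we find
\begin{align*}
\EE\|b_k^\varepsilon+\tfrac12c_k^\varepsilon\|^2
&=\alpha_{k+1}\|b_k\|^2+\beta_k(b_k,c_k)+\tfrac14\alpha_k\|c_k\|^2\\
&=\alpha_{k+1}\|B_k\|^2+\tfrac14\alpha_k(1-r_k^2)\|c_k\|^2,\\[1mm]
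\EE\|a_k^\varepsilon+\tfrac12c_k^\varepsilon\|^2
&=\alpha_{k-1}\|a_k\|^2+\beta_{k-1}(a_k,c_k)+\tfrac14\alpha_k\|c_k\|^2\\
&=\alpha_{k-1}\|A_k\|^2+\tfrac14\alpha_k(1-r_{k-1}^2)\|c_k\|^2 .
\end{align*}
Multiply these by $l+1$ and $l-1$ respectively and subtract. The terms in $\|c_k\|^2$ cancel by (\ref{conserve}) if $l\geq\tau$, and are zero otherwise.
\end{proof}

This gives a Carleman estimate of the kind proved for geodesic flows in \cite{PS}.

\begin{proposition}\label{carleman}
Let $\omega_k=\alpha_k(l^2-\tau^2)$, which vanishes for $l\leq\tau$. Under the hypotheses of Proposition \ref{beurling}, every $u$ satisfies
\[
\sum_{l\geq\tau}\alpha_k(\kappa kl-C_0)\|u_k\|^2\leq\frac1{2\tau-1}\sum_{l>\tau}\omega_k\|(\tF u)_k\|^2 .
\]
\end{proposition}

\begin{proof}
For $l\leq\tau$ the bracket in (\ref{weighted}) is nonnegative. For $l>\tau$, (\ref{ratio}) gives
\[
p:=(l+1)\alpha_{k+1}=\alpha_k\frac{l(l+\tau)}{l-\mu},\qquad
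q:=(l-1)\alpha_{k-1}=\alpha_k\frac{l(l-\tau)}{l+\mu}.
\]
Thus $p>q>0$ and $1/q-1/p=2(2\tau-1)/\omega_k$. Maximising over $B_k$ with $A_k+B_k$ fixed, we get
\[
q\|A_k\|^2-p\|B_k\|^2\leq\frac{pq}{p-q}\|A_k+B_k\|^2=\frac{\omega_k}{2(2\tau-1)}\|(\tF u)_k\|^2 .
\]
It remains to use $\sigma_k\leq2$.
\end{proof}

\section{Thermostats in negative curvature}\label{SECnegative}

We need one more ingredient, to dispose of the top Fourier mode. Let $\Pi$ be a plane with orthonormal basis $v,w$. Write $\dv_\Pi\e=\ip{\nabla_v\e}{v}+\ip{\nabla_w\e}{w}$, and let
\[
K_W(\Pi)=K(\Pi)-\dv_\Pi\e-|\e-\e_\Pi|^2
\]
be the Weyl sectional curvature. From (\ref{curv}),
\[
\tfrac12\big(\KK(v,w)+\KK(-v,w)\big)=K_W(\Pi)+\ip{\Omega v}{w}^2+\tfrac14|\Omega^\perp w|^2 .
\]
So $\KK<0$ implies $K_W<0$.

In low degrees the difference between $F$ and $\tF$ cannot be absorbed in $L^2$ estimates. We use instead a maximum principle, modelled on Bochner's argument for holomorphic sections of negative bundles (cf.\ \cite{KW}).

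\begin{lemma}\label{CKT}
Suppose $K_W<0$. If $k\geq1$ and $F_+u_k=0$, then $u_k=0$.
\end{lemma}

\begin{proof}
Extend $u_k$ to a homogeneous harmonic polynomial $q$ on each tangent space, and extend $q$ and the metric complex multilinearly. We have $F_+=X_+-k\theta_+$ in degree $k$, by (\ref{Ypm}) below. The hypothesis therefore says that the homogeneous polynomial $(\nabla_vq)(v)-k\ip{\e}{v}q(v)$ is divisible by $|v|^2$. Hence
\begin{equation}\label{null}
(\nabla_zq)(z)=k\ip{\e}{z}q(z)\qquad\text{for all complex $z$ with }\ip zz=0 .
\end{equation}

On the compact bundle of orthonormal pairs $(v_1,v_2)$, put $z=v_1+iv_2$ and $U=q(z)$. Suppose $u_k\neq0$. A nonzero harmonic polynomial is not divisible by $|v|^2$, so it does not vanish on the null cone. Thus $|U|$ has a positive maximum, attained at a pair spanning a plane $\Pi\subset T_{x_0}M$.

We first arrange that $\e(x_0)=0$. Regard $\theta$ as a 1-form, and choose $\varphi\in C^\infty(M)$ with $\varphi=0$ and $d\varphi=\theta$ at $x_0$. Multiply the metric by $e^{2\varphi}$, replace $q$ by $e^{k\varphi}q$, and replace $\theta$ by $\theta-d\varphi$. The difference of the two Levi-Civita connections takes the value $2d\varphi(z)z$ on $(z,z)$ for null $z$, so (\ref{null}) is preserved. The function $U$ is unchanged once the pairs are rescaled. At $x_0$, the new values of $K(\Pi)$ and $\dv_\Pi\e$ are
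\[
K(\Pi)-\operatorname{tr}_\Pi\nabla^2\varphi-|\e-\e_\Pi|^2
\qquad\text{and}\qquad
\dv_\Pi\e-\operatorname{tr}_\Pi\nabla^2\varphi .
\]
Their difference is the old $K_W(\Pi)$. So after this change we have $K(\Pi)-\dv_\Pi\e<0$.

Let $X_1,X_2$ be the horizontal lifts of $v_1,v_2$ to the bundle of pairs. Near the maximum, (\ref{null}) reads
\begin{equation}\label{logU}
(X_1+iX_2)\log U=k\ip{\e}{z}.
\end{equation}
The Ricci identity gives $[X_1,X_2]U=-dq_z(R(v_1,v_2)z)$, where $R$ is the curvature tensor and $dq_z$ is the differential in the fibre. Moreover,
\[
R(v_1,v_2)z\equiv iK(\Pi)z\pmod{\Pi^\perp\otimes\CC}.
\]

Every vector in $\Pi^\perp\otimes\CC$ is an admissible first order variation of $z$. At the maximum, the real part of $dq_z/U$ therefore vanishes on this complex subspace, and hence so does $dq_z$. Since $dq_z(z)=kU$, we obtain $[X_1,X_2]\log U=-ikK(\Pi)$ there.

Apply $X_1-iX_2$ to (\ref{logU}) and take real parts. At the maximum this gives
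\[
(X_1^2+X_2^2)\log|U|=k\big(\dv_\Pi\e-K(\Pi)\big)>0,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $\kappa>0$ with $\KK\leq-\kappa$.

(i) Suppose $Fu+\A u$ has degree at most $m$. Since $\A+\frac\nu2\theta$ has degree at most one, there is a constant $C_1$ such that
\[
\|(\tF u)_k\|^2\leq C_1\big(\|u_{k-1}\|^2+\|u_k\|^2+\|u_{k+1}\|^2\big)\qquad(k>m).
\]
Take $\tau\geq m+2n$, so that $l\geq\tau$ implies $k>m$ and $k\geq l/2$. The sequence $\omega_k$ is nondecreasing, and for $l\geq\tau$ equation (\ref{ratio}) gives
\[
\omega_{k+1}=\alpha_k\,\frac{l(l+\tau)(l+1+\tau)}{l+1}\leq4l^2\alpha_k .
\]
Apply Proposition \ref{carleman} to the real and imaginary parts of each component of $u$, and add. Only modes with $l\geq\tau$ occur on the right, so
\[
\sum_{l\geq\tau}\alpha_k\Big(\frac\kappa2l^2-C_0\Big)\|u_k\|^2\leq\frac{12C_1}{2\tau-1}\sum_{l\geq\tau}\alpha_kl^2\|u_k\|^2 .
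\]
Both sums are finite, and $\kappa,C_0,C_1$ do not depend on $\tau$. For $\tau$ large we conclude that $u_k=0$ whenever $l\geq\tau$.

(ii) Let $Fu=f$ have degree at most $m$. We may assume that $u$ is real and nonzero. By (i) it has a highest nonzero mode $u_k$. If $k\geq\max(m,1)$, then $F_+u_k=f_{k+1}=0$, contradicting Lemma \ref{CKT}. This proves the claim for $m\geq1$. If $m=0$, then $u$ is a function on $M$, and $f=du(v)$ is both odd and even in $v$. Hence $f=0$.

The last assertion follows from (ii) and the Liv\v sic theorem.
\end{proof}

\begin{proof}[Proof of the Corollary]
The Liouville form multiplied by $e^u$ is invariant exactly when $Fu=(n-1)\theta$. By Theorem A, this has a solution if and only if it has one which is a function on $M$. That is, $\theta$ must be exact.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $\tF=F$, and we may take $\kappa=C_0=0$. Let $Fu=f$ have degree at most $m$, with $u$ real, and let $\tau\geq m+n$.

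For $l>\tau$ we have $A_k=-B_k$ and $(l+1)\alpha_{k+1}>(l-1)\alpha_{k-1}$. For $l\leq\tau$ we have $\alpha_{k-1}=0$. So every bracket in (\ref{weighted}) is nonnegative, and all of them vanish. This gives
\[
b_k+\frac{l-\tau+1}{2l}\,c_k=0\qquad(l\geq\tau).
\]
Using two different values of $\tau$, we see that $b_k=c_k=0$ for all large $k$, and then also $a_k=0$. Hence $Fu_k=a_{k+1}+c_k+b_{k-1}=0$ for all large $k$. After discarding these modes we may assume that $u$ has finite degree.

Suppose its highest mode $u_k$ has $k\geq\max(m,1)$. Then $F_+u_k=0$. Apply (\ref{basic}) to the function $u_k$ alone. The left hand side is then a combination of $\|F_-u_k\|^2$ and $\|F_0u_k\|^2$ with positive coefficients. So $Fu_k=0$, and this mode can be discarded too. After finitely many steps $u$ has degree at most $\max(m-1,0)$, and the case $m=0$ is finished as before.

A magnetic flow preserves the Liouville measure. If it is Anosov it is therefore transitive, and the Liv\v sic theorem applies.
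\end{proof}

\begin{remark}\label{sharp}
Take an oriented closed hyperbolic surface with a constant magnetic field of strength $\coth r$. Then $\KK=\sinh^{-2}r$, and the orbits are the circles of radius $r$, all with the same period $T$. Let $f$ be a Laplace eigenfunction with eigenvalue greater than $1/4$. Its mean over such a circle is its value at the centre times a spherical function of $r$, and this spherical function has arbitrarily large zeros. If $r$ is one of them, then $f=Fu$ with $u=T^{-1}\int_0^Tt\,f\circ\phi_t\,dt$. So nonzero coboundaries of degree zero occur with $\KK$ positive and arbitrarily small.
\end{remark}

\section{Anosov splittings and the vertical fibration}\label{SECexample}

In this section $n\geq3$, $\Omega=0$ and $K=-1$. By (\ref{jacobi}) in the Appendix, the linearised flow on $T(SM)/\RR F$ acts on pairs $(y,Dy)\in\N\oplus\N$ through the equation
\begin{equation}\label{hypjacobi}
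D^2y=y+(\nabla_y\e)^\perp-\ip{y}{\lambda}\lambda-\theta Dy .
\end{equation}
The vertical subspace is $\{y=0\}$.

The endomorphism $\nabla\e$ need not be symmetric, so it can act on a normal 2-plane as a complex number. Hyperbolicity is lost only at isolated complex values, and these can be avoided. We first make this precise along one geodesic.

Fix a nonzero function $\rho\geq0$ in $C_c^\infty(0,1)$. Call a real square matrix $S$ of size $n-1$ \emph{admissible} if
\begin{equation}\label{model}
\ddot y=y+\rho(t)Sy
\end{equation}
has no nonzero solution tending to zero at both ends of $\RR$.

\begin{lemma}\label{path}
There is a smooth path $S(s)$, $0\leq s\leq1$, of admissible matrices with $S(0)=0$ and the following property. For $S=S(1)$, the matrix solution of (\ref{model}) which equals $e^t\,\mathrm{Id}$ for $t\leq0$ has negative determinant at some time.
\end{lemma}

\begin{proof}
For $z\in\CC$ let $y_z$ solve $\ddot y=(1+z\rho)y$, with $y_z=e^t$ for $t\leq0$. For $t\geq1$ it is a combination of $e^t$ and $e^{-t}$. The coefficient $g(z)$ of $e^t$ is entire and $g(0)=1$, so the zeros of $g$ are isolated.

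By Sturm's theorem, $y_z$ has a zero in $(0,1)$ when $z$ is real and sufficiently negative. Choose such a value $z_1$ with $g(z_1)\neq0$, and then $z_2<z_1$ such that $g$ has no zero in $[z_2,z_1]$. By Sturm comparison the first zero of $y_{z_2}$ strictly precedes that of $y_{z_1}$. So $y_{z_1}y_{z_2}$ is negative somewhere in $(0,1)$.

Write $\RR^{n-1}=\CC\oplus\RR^{n-3}$, and let all our matrices vanish on the second summand. On the first, take multiplication by $z$, where $z$ runs from $0$ to $z_1$ avoiding the zeros of $g$. Continue with the real matrices $\operatorname{diag}(z_1,z)$, where $z$ runs from $z_1$ to $z_2$. All these matrices are admissible, and the path can be parametrised smoothly. At its end the determinant in question is $y_{z_1}y_{z_2}e^{(n-3)t}$.
\end{proof}

We now spread this path over many scales around a geodesic, so that each nearby orbit sees an essentially constant matrix. Let $(t,w)\in\RR\times\RR^{n-1}$ be Fermi coordinates around a geodesic of hyperbolic space, which we call the axis. Choose a smooth $\chi:\RR\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $L$ large and $s\in[0,1]$, let $\e_{L,s}$ be the vector field with zero $t$-component and with $w$-component
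\[
\rho(t)\,S\big(s\chi_L(w)\big)\,w,\qquad \chi_L(w)=\chi\big(-L^{-1}\log|w|\big),\quad \chi_L(0)=1.
\]
This field is smooth, because $\chi_L=1$ near $w=0$. It is supported in $\{0<t<1,\ |w|\leq e^{-L}\}$, hence inside the closed ball $\B$ of radius $1$ centred at $(\frac12,0)$. Since $|w||d\chi_L|=O(1/L)$, we have, uniformly in $s$,
\begin{equation}\label{fieldbounds}
|\e_{L,s}|\leq C\min(|w|,e^{-L}),\qquad
\nabla\e_{L,s}=\big(0\oplus\rho\,S(s\chi_L)\big)+O(1/L).
\end{equation}

As $L\to\infty$, orbit segments of bounded length become $C^1$ close to geodesics. So for $L$ large, an orbit starting in $\B$ is outside $\B$ and moving away from its centre at time $4$. From then on it is a geodesic and does not return.

A \emph{passage} is an orbit segment of length $4$ starting on $\partial\B$. Put $\xi_\pm=y\pm Dy$. Let $\T$ be the linear map which (\ref{hypjacobi}) induces on $(\xi_+,\xi_-)$ over a passage, and let $\T_{++}$ be its block from $\xi_+$ to $\xi_+$.

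\begin{lemma}\label{passage}
If $L$ is large enough, then $\T_{++}$ is invertible for every $s\in[0,1]$ and every passage.
\end{lemma}

\begin{proof}
Otherwise there are $L_j\to\infty$, parameters $s_j$ and passages $\gamma_j$ with $\T_{++}$ singular. After taking a subsequence, $s_j$ converges, $\gamma_j$ converges in $C^1$ to a geodesic $\gamma$, and $D$-parallel orthonormal frames along $\gamma_j$ converge to a parallel frame along $\gamma$. In these frames the coefficients of (\ref{hypjacobi}) are uniformly bounded, and those of the last two terms tend to zero. We claim that, along a further subsequence, the remaining coefficient converges almost everywhere.

If $\gamma$ is not contained in the axis, it meets the axis at most once. Then $\nabla\e_{L_j,s_j}$ tends to zero almost everywhere along $\gamma_j$, and the limiting equation is $\ddot y=y$.

Suppose $\gamma$ is contained in the axis, and let $w_j$ be the $w$-coordinate of $\gamma_j$. The axis is a geodesic and $|\lambda|\leq C|w|$, so (\ref{newton}) gives
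\[
|\ddot w_j|\leq C(|w_j|+|\dot w_j|).
\]
Let $\delta_j=|w_j(0)|+|\dot w_j(0)|$. If $\delta_j=0$, then $w_j\equiv0$ and $\chi_{L_j}(w_j)\equiv1$. If $\delta_j>0$, Gronwall's inequality bounds $(|w_j|+|\dot w_j|)/\delta_j$ above and below by positive constants. A subsequence of $w_j/\delta_j$ then converges in $C^1$ to a function which never vanishes together with its derivative, and so has finitely many zeros. Away from these zeros, $\log|w_j|-\log\delta_j$ stays bounded. Since $\chi$ is Lipschitz,
\[
\chi_{L_j}(w_j)-\chi\big(-L_j^{-1}\log\delta_j\big)\to0\qquad\text{almost everywhere.}
\]
In either case a subsequence of $\chi_{L_j}(w_j)$ converges almost everywhere to a constant. By (\ref{fieldbounds}), the limiting equation is (\ref{model}), run forwards or backwards, for a single matrix $S$ on our path. Moreover $\gamma$ starts at $t=-\frac12$ or $t=\frac32$, so it either misses the support of $\rho$ or crosses all of it.

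The coefficients converge in $L^1$, so the maps $\T$ converge as well. The limiting equation therefore has a nonzero solution which starts with $\dot y=y$ and ends with $\dot y=-y$. Such a solution extends to one which decays at both ends of $\RR$. This is impossible for $\ddot y=y$, and for (\ref{model}) it contradicts admissibility.
\end{proof}

To pass to a closed manifold we separate the perturbations by long stretches of constant curvature, a device going back to R.~Gulliver \cite{Gu}.

\begin{proof}[Proof of Theorem C]
Fix $L$ as above. By compactness there is $C\geq1$ such that, for all $s$ and all passages, the four blocks of $\T$ and the inverse of $\T_{++}$ have norm at most $C$.

Closed hyperbolic $n$-manifolds exist, and by residual finiteness they have finite covers of arbitrarily large injectivity radius. Given $T$, we can thus embed $\B$ in a closed hyperbolic manifold $M$ so that its lifts to the universal cover are more than $T+4$ apart. Extend $\e_{L,s}$ by zero to $M$. Every orbit then consists of passages separated by geodesic flights of duration at least $T$, possibly infinite.

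During a flight of duration $t$ the components $\xi_\pm$ are multiplied by $e^{\pm t}$. Suppose that at the start of a passage
\begin{equation}\label{cone}
|\xi_-|\leq|\xi_+|/(2C^2).
\end{equation}
At its end the new components satisfy $|\xi_+'|\geq|\xi_+|/(2C)$ and $|\xi_-'|\leq2C|\xi_+|$. After a further flight of duration $t\geq T$, they satisfy
\begin{equation}\label{cone2}
|\xi_-''|\leq4C^2e^{-2t}|\xi_+''|,\qquad |\xi_+''|\geq\frac{e^t}{2C}\,|\xi_+| .
\end{equation}
For $T$ large, the cone (\ref{cone}) is therefore strictly invariant, and its vectors grow at a uniform exponential rate. Gaussian thermostats are reversible under $v\mapsto-v$, so the same holds in negative time with $\xi_+$ and $\xi_-$ exchanged.

By the cone criterion, the linearised flow on $T(SM)/\RR F$ is uniformly hyperbolic, with stable and unstable bundles of rank $n-1$. This implies that the flow is Anosov (see for instance \cite{W1}). The argument applies to every $s\in[0,1]$, and $s=0$ gives the geodesic flow. By structural stability, all these flows are transitive.

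Now take $s=1$, and consider the passage which runs forwards along the axis from $t=-\frac12$. The field vanishes on the axis, and there (\ref{hypjacobi}) is exactly (\ref{model}) with $S=S(1)$. By (\ref{cone2}), the unstable space at the start of this passage tends to $\{Dy=y\}$ as $T\to\infty$. For $T$ large it is thus spanned by the columns of a matrix solution which is as close as we like, on $[-\frac12,1]$, to the one in Lemma \ref{path}.

The determinant of this solution changes sign. At a zero of the determinant, the unstable space contains a nonzero vector with $y=0$. So the weak unstable bundle meets the vertical subspace nontrivially. By reversibility the same is true of the weak stable bundle.
\end{proof}

\appendix
\section{Appendix}

Here we prove Lemma \ref{structure}.

\subsection{Jacobi fields and commutators}

Let $\xi(t)=d\phi_t(\xi(0))$ along an orbit with velocity $v$. Its horizontal and vertical parts are $J$ and $\dot J$, where $J$ is the variation field of a family of orbits. Write
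\[
J=av+y,\qquad \dot J=a\lambda+\zeta,\qquad y,\zeta\in\N .
\]
Thus $\xi-aF$ has horizontal part $y$ and vertical part $\zeta$. Differentiating the first equation and comparing with the second gives
\[
\dot a=\ip{y}{\lambda},\qquad D_0y=\zeta .
\]
Varying (\ref{newton}) and projecting to $\N$, we get
\[
D_0\dot J=-R(y,v)v+(\nabla_J\Omega)v+(\nabla_J\e)^\perp+(\Omega^\perp-\theta)\dot J .
\]
The same equation holds for $\xi=F$, where $J=v$ and $\dot J=\lambda$. Subtracting $a$ times that equation leaves
\begin{equation}\label{jacobi}
D_0\zeta=-R(y,v)v-\ip y\lambda\lambda+(\nabla_y\Omega)v+(\nabla_y\e)^\perp+(\Omega^\perp-\theta)\zeta .
\end{equation}

In terms of $p=\zeta-(\frac12\Omega^\perp-\theta)y$, the system becomes
\begin{equation}\label{system}
\dot a=\ip y\lambda,\qquad Dy=p-\theta y,\qquad Dp=-\R y,
\end{equation}
where
\begin{align*}
\R y={}&R(y,v)v+\ip y\lambda\lambda-(\nabla_y\Omega)v-(\nabla_y\e)^\perp-(F\theta)y\\
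&-\tfrac14(\Omega^\perp)^2y+\tfrac12\big(D_0\Omega^\perp+\theta\Omega^\perp\big)y .
\end{align*}
The last term is skew-symmetric, and $F\theta=\ip{\nabla_v\e}{v}+\ip\e\lambda$. So the quadratic form of $\R$ is (\ref{curv}).

Put $H'u=Hu-(\frac12\Omega^\perp+\theta)Vu$. Then
\[
du(\xi)=aFu+\ip{y}{H'u}+\ip{p}{Vu}.
\]
The time derivative of $du(\xi)$ is $d(Fu)(\xi)$. Expanding this identity by (\ref{system}) and comparing the coefficients of $p$ and $y$, we obtain
\[
VFu=DVu+H'u,\qquad H'Fu=(D-\theta)H'u+(Fu)\lambda-\R^TVu .
\]
Since $V(\theta u)=\theta Vu+u\e^\perp$, the first of these is (\ref{s1}). For the second, the Leibniz rule gives
\begin{align*}
\tH\tF u-\big(D-\tfrac\nu2\theta\big)\tH u&=H'Fu-DH'u+\tfrac\nu2u\,(D\e^\perp-H'\theta),\\
-\theta H'u+(Fu)\lambda&=-\theta\tH u+(\tF u)\lambda+\tfrac\nu2u\,\theta\,\Omega v .
\end{align*}
This proves (\ref{s2}), with $\Xi=\frac\nu2(D\e^\perp-H'\theta+\theta\,\Omega v)$.

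\subsection{Integration by parts in the fibres}

We start from two standard Riemannian formulas \cite[Section 2]{PSU2}:
\begin{equation}\label{riem}
VX-XV=H,\qquad (Hf,Vu)-(Vf,Hu)=-(n-1)(f,Xu).
\end{equation}
Let $\Delta=V^*V$. On each sphere $V^*$ is minus the divergence, and
\begin{equation}\label{divs}
\begin{gathered}
V^*(\Omega^\perp Vu)=-\nu F_0u,\qquad V^*(\theta Vu)=\theta\Delta u-Yu,\\
V^*(u\e^\perp)=(n-1)\theta u-Yu .
\end{gathered}
\end{equation}
The last two follow from $V\theta=\e^\perp$ and $\Delta\theta=(n-1)\theta$. For the first, write $\Omega^\perp Vu=\Omega Vu+(F_0u)v$. The Hessian of $u$ is symmetric, so the tangential divergence of $\Omega Vu$ is $-F_0u$. That of $(F_0u)v$ is $(n-1)F_0u$.

From (\ref{riem}) and (\ref{divs}),
\begin{align*}
(\tH f,Vu)-(Vf,\tH u)
&=-(n-1)(f,Xu)+(Vf,\Omega^\perp Vu)\\
&\qquad-\tfrac\nu2(f,Yu)+\tfrac\nu2(Vf,u\e^\perp)\\
&=-\big(f,(n-1)(X-\tfrac\nu2\theta)u+\nu(F_0+Y)u\big).
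\end{align*}
As $(F_0+Y)u=\ip\lambda{Vu}$, this is (\ref{s3}).

Since $X$ is skew-adjoint, the first formula in (\ref{riem}) gives $(Hf,Vu)+(Vf,Hu)=(f,[\Delta,X]u)$. Together with the second, it yields $2V^*H=[\Delta,X]+(n-1)X$. Therefore
\[
V^*Hu_k=(k+n-1)X_+u_k-(k-1)X_-u_k .
\]
Next, $2Yu=\theta\Delta u+(n-1)\theta u-\Delta(\theta u)$, so on harmonics of degree $k$
\begin{equation}\label{Ypm}
Y_+=-k\theta_+,\qquad Y_-=(k+\nu)\theta_- .
\end{equation}
Substituting in (\ref{divs}), we find
\begin{align*}
-V^*(\theta Vu_k)&=(k+n-1)Y_+u_k-(k-1)Y_-u_k,\\
V^*(u_k\e^\perp)&=(k+n-1)\theta_+u_k-(k-1)\theta_-u_k,\\
-\tfrac12V^*(\Omega^\perp Vu_k)&=\tfrac\nu2F_0u_k .
\end{align*}
Since $\tF_\pm=X_\pm+Y_\pm-\frac\nu2\theta_\pm$, these formulas combine to give (\ref{s4}).

\end{document}
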